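\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vl}{\underline{v}}
\newcommand{\vu}{\overline{v}}

\title{Self-similar profiles for coagulation with fusion:\\ the range of existence, uniqueness and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider clusters, described by their volume $v$ and surface area $a$, which coagulate and relax towards balls by fusion. The coagulation kernel is comparable to $v^{-\alpha}v'^{\beta}+v'^{-\alpha}v^{\beta}$ and the fusion rate is comparable to $a^{\mu}v^{\sigma}$. Cristian and Vel\'azquez constructed self-similar profiles for $\mu>0$ when $0<\alpha\le\beta<1$ and when $\alpha=0<\beta<\frac23$, under differential inequalities on the fusion rate. We remove these inequalities and find the exact range of exponents. Let $-\alpha\le\beta<1$, $\beta-\alpha<1$ and $(\alpha,\beta)\ne(0,\frac23)$. Then profiles exist for all such kernels and all total volumes if and only if $\mu>0$ and either $\alpha>0$ or $\beta<\frac23$. At $(0,\frac23)$ we prove existence for kernels that have a limit when one cluster becomes small. The profiles we construct decay exponentially in both variables. For $\alpha\geq0$, kernels independent of the area and monotone fusion, we show under moment conditions that a profile is determined by its volume distribution, and that a solution becomes self-similar as soon as its volume distribution does. For the constant kernel this gives uniqueness and global stability.
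\end{abstract}

\tableofcontents

\section{Introduction}

The volume of a cluster says nothing about its shape. A coagulation model which also records the surface area was proposed by Koch and Friedlander \cite{KF}, and its mathematical theory was developed by Cristian and Vel\'azquez \cite{CV1,CV2}. Writing $\eta=(a,v)$ for the area and the volume, the model is
\begin{equation}\label{eq:model}
\partial_tf-\partial_a(Ff)=Q^+(f)-f\int K(\eta,\eta')f(\mathrm{d}\eta'),\qquad F(\eta):=r(\eta)\big(a-c_0v^{\frac23}\big),
\end{equation}
where $c_0=(36\pi)^{1/3}$ and $Q^+(f)$ is the image of $\frac12K\,f\otimes f$ under $(\eta,\eta')\mapsto\eta+\eta'$. In a collision the areas and the volumes are added. Between collisions, fusion lowers the area towards that of a ball. All clusters lie in the isoperimetric region
\[
S:=\{(a,v)\in(0,\infty)^2:\ s\ge1\},\qquad s:=\frac{a}{c_0v^{2/3}}.
\]
This paper deals with two questions. For which kernels does \eqref{eq:model} have volume-conserving self-similar solutions? Do these describe the behavior of other solutions for long times?

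\subsubsection*{Assumptions on the coagulation kernel}

Throughout, $K$ is continuous and symmetric, and for all $\ell>0$
\begin{gather}
K(\ell^{\frac23}a,\ell v,\ell^{\frac23}a',\ell v')=\ell^\gamma K(a,v,a',v'),\label{eq:hom}\\
K_1\big(v^{-\alpha}v'^\beta+v'^{-\alpha}v^\beta\big)\le K(\eta,\eta')\le K_0\big(v^{-\alpha}v'^\beta+v'^{-\alpha}v^\beta\big),\label{eq:bounds}
\end{gather}
with $K_0,K_1>0$. The exponents satisfy
\begin{equation}\label{eq:exp}
-\alpha\le\beta<1,\qquad\gamma=\beta-\alpha<1 .
\end{equation}
The inequality $-\alpha\le\beta$ only fixes the labelling, and the other two describe the usual non-gelling range. We impose no sign on $\alpha$, $\beta$ or $\gamma$.

\subsubsection*{Assumptions on the fusion kernel}

Fusion and coagulation scale in the same way when
\begin{equation}\label{eq:r}
r(a,v)=v^{\gamma-1}\rho(s),\qquad\rho:[1,\infty)\to[0,\infty)\ \text{continuous}.
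\end{equation}
This is our only standing assumption on $r$. The rates of \cite{CV1} are comparable to $a^\mu v^\sigma$ with $\frac23\mu+\sigma=\gamma-1$, which means that $\rho$ is comparable to $s^\mu$. In \cite{CV1} they are also required to be of class $C^1$ and to satisfy two differential inequalities in $a$.

Put $\ell(t)=(1+(1-\gamma)t)^{1/(1-\gamma)}$ and $f(a,v,t)=\ell^{-8/3}g(a\ell^{-2/3},v\ell^{-1},\log\ell)$. Calling the new time $t$ again, we obtain
\begin{equation}\label{eq:ss}
\partial_tg+\operatorname{div}(Vg)=g+Q^+(g)-g\int K(\eta,\eta')g(\mathrm{d}\eta'),\qquad V:=\big(-\tfrac23a-F,\,-v\big).
\end{equation}
Self-similar profiles are the stationary solutions of \eqref{eq:ss}. The normalization of \cite{CV1} is recovered by multiplying $K$ and $r$ by $1-\gamma$.

\subsubsection*{Physical interpretation of the results}

We find two obstructions to self-similarity. The first is weak fusion. If $\rho$ is bounded and the total volume is large, fusion cannot remove the excess area that collisions create.

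The second comes from the very small clusters, or dust. Suppose that the volume distribution behaves like $v^{-\tau}$ near zero. A cluster of size one then receives area from the dust at a rate of at least $c\int_0^1v^{\frac23-\alpha-\tau}\dd v$. If this integral diverges, no fusion law can compensate for it. For $\alpha<0$ one has $\tau=1+\gamma$, and divergence means $\beta\ge\frac23$. For $\alpha=0$ the exponent $\tau$ depends on the kernel, and divergence means $\tau\ge\frac53$. This is only a heuristic explanation, and our proofs do not assume a power law. They show that the bound $\gamma<\frac23$, adopted in \cite{CV1} for $\alpha=0$ in order to estimate the total area, is a true threshold for the class \eqref{eq:bounds}.

When fusion is strong, clusters forget their initial shape. The long-time behavior is then decided by the volumes alone, at least if $K$ does not depend on the area.

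\subsubsection*{Related results in the mathematical literature}

The closest work is \cite{CV1}. Its main theorem \cite[Theorem 2.3]{CV1} gives profiles with finite moments of all orders for $\mu>0$ and $0<\alpha\le\beta<1$, and \cite[Theorem 2.5]{CV1} covers $\alpha=0<\beta<\frac23$. For $\mu\le0$ and $\alpha>0$ it gives profiles when fusion is fast \cite[Theorem 2.7]{CV1}. For $\mu<0$ it also gives solutions which ramify \cite[Theorem 2.12]{CV1}. The limits of fast and slow fusion are treated in \cite{CV2}, and a solvable discrete model in \cite{W}. We know of no earlier non-existence, uniqueness or stability theorem for the profiles of \eqref{eq:model}. Multi-component systems without fusion behave differently, since their solutions localize along a line \cite{FLNV,FK}.

In one dimension, profiles were constructed in \cite{FL,EMR,EM}. Their behavior near zero was predicted in \cite{DE}; see \cite{EM,NV} for proofs. Uniqueness or stability is known only in special cases, such as solvable kernels \cite{MP}, inverse power laws \cite{L}, and perturbations of the constant kernel \cite{Th,CT}.

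Several of our tools come from these and other works. The estimates for moments in $v$ adapt those of \cite{EM}. The control of the area through the fusion term is taken from \cite{CV1}. Bounding $\tau$ by moment inequalities goes back to the physics literature, see \cite{CS}, and Lemma \ref{lem:mass} is a version of \cite[Lemma 2.1]{NV}. Producing invariant measures from a maximum principle is classical for Markov processes \cite{EK}. Section \ref{sec:stab} uses a coupling in the manner of Tanaka \cite{Ta}, with a cost suggested by Krasnosel'skii's uniqueness argument for concave operators \cite{Kr}.

\subsection{Notations and plan of the paper}

We denote by $\mathscr M^I_+$ the non-negative Radon measures on $(0,\infty)^2$ that are carried by $S$. Narrow convergence means convergence against bounded continuous functions. We use the following conventions.
\begin{itemize}
\item $\kappa:=-\alpha$, $z:=a+v$, $b:=a/v$, $\vl:=\min(v,v')$ and $\vu:=\max(v,v')$. Thus $K_1\vl^\kappa\vu^\beta\le K\le2K_0\vl^\kappa\vu^\beta$.
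\item $M_k(g):=\int v^k\dd g$ and $\m:=vg$. A prime on a measure indicates integration in $\eta'$.
\item $w(v):=v^\kappa+v^2$ and $\omega(\eta):=(v^\kappa+v^\beta)\min(1,z)$.
\item $\Delta\varphi:=\varphi(\eta+\eta')-\varphi(\eta)$ and $\D\psi:=\psi-\frac23a\partial_a\psi-v\partial_v\psi$.
\item $\zeta$ is a fixed non-increasing $C^1$ function with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.
\item $c$ and $C$ are positive constants which may change from line to line.
\end{itemize}

\subsubsection*{Structure of the paper}

Section \ref{sec:main} contains the definitions and the statements. In Section \ref{sec:ex} we construct profiles. We solve a stationary problem on a compact set directly, so that no evolution problem and no regularity of $r$ are needed. Section \ref{sec:non} proves non-existence, and Section \ref{sec:stab} proves uniqueness and stability. The appendices contain a rescaling and a lemma on test functions.

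\section{Setting and main results}\label{sec:main}

Conditions \eqref{eq:hom}--\eqref{eq:r} are assumed from now on.

\begin{defi}\label{def:profile}
A measure $g\in\mathscr M^I_+$ is a \emph{self-similar profile} with total volume $v_0\in(0,\infty)$ if $M_1(g)=v_0$ and, for every $\varphi\in C^1_c((0,\infty)^2)$,
\begin{equation}\label{eq:weak}
\int v\,V\cdot\nabla\varphi\dd g+\iint Kv\,\Delta\varphi\dd g\dd g'=0,
\end{equation}
with absolutely convergent integrals.
\end{defi}

This is \eqref{eq:ss} tested with $v\varphi$. Since no other moment is required to be finite, the definition includes all profiles of finite volume in the sense of \cite[Definitions 2.2 and 2.4]{CV1}. In the ranges treated there, the profiles constructed below also satisfy those definitions.

\subsection{Existence of self-similar profiles}

For $\alpha=0$ we say that $K$ \emph{has a limit at the origin} if there is a continuous function $K(0,\cdot)$ on $S$ such that
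\[
\sup_{a\ge c_0v^{2/3}}|K(a,v,\eta')-K(0,\eta')|\to0\quad\text{as }v\to0,\quad\text{locally uniformly in }\eta'\in S.
\]

\begin{teo}\label{thm:ex}
Assume one of the following:
\begin{itemize}
\item[\rm(E1)] $\alpha>0$;
\item[\rm(E2)] $\alpha\le0$ and $\beta<\frac23$;
\item[\rm(E3)] $\alpha=0$, $\beta=\frac23$, and $K$ has a limit at the origin;
\item[\rm(E4)] $\alpha=0$ and $K_0<\frac32K_1$.
\end{itemize}
There is $\Lambda_1=\Lambda_1(\alpha,\beta,K_0,K_1)$ such that a self-similar profile $g$ with total volume $v_0$ exists whenever
\begin{equation}\label{eq:strong}
\liminf_{s\to\infty}\rho(s)>\Lambda_1v_0 .
\end{equation}
In particular, if $\rho(s)\to\infty$, there are profiles of every total volume. Moreover, for some $p>0$,
\begin{equation}\label{eq:decay}
\int\big(v^k+av^{-\alpha}\big)e^{p(a+v)}\dd g<\infty .
\end{equation}
This holds for all $k\in\R$ if $\alpha>0$, for all $k\ge\gamma$ if $\alpha=0$, and for all $k>\gamma$ if $\alpha<0$.
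\end{teo}

\begin{rmk}
The theorem contains \cite[Theorems 2.3 and 2.5]{CV1} and the case $\mu=0$ of \cite[Theorem 2.7]{CV1}. The function $\rho$ may oscillate, vanish on a bounded set, or grow arbitrarily slowly. Kernels not covered before include $v^{-1}+v'^{-1}$, the constant kernel, $(vv')^{\gamma/2}$ and $v^\gamma+v'^\gamma$ for every $\gamma\in(0,1)$, and $(v^{1/3}+v'^{1/3})^2$. Exponential decay is the best possible in general, because for the constant kernel the volume distribution is an exponential.
\end{rmk}

\subsection{Non-existence of self-similar profiles}

\begin{teo}\label{thm:non}
\leavevmode
\begin{itemize}
\item[\rm(i)] If $\alpha<0$ and $\beta\ge\frac23$, there is no self-similar profile, for any $K$, $r$ and $v_0$.
\item[\rm(ii)] Let $\alpha=0$ and $\frac23<\beta<1$. If $\vartheta>0$ is small enough, depending only on $\beta$, then the kernel $K=(vv')^{\beta/2}+\vartheta(v^\beta+v'^\beta)$ has no self-similar profile, for any $r$ and $v_0$.
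\item[\rm(iii)] For all exponents \eqref{eq:exp} there is $\Lambda_0=\Lambda_0(\alpha,\beta,K_0,K_1)>0$ such that no self-similar profile with total volume $v_0$ exists if $\sup\rho\le\Lambda_0v_0$.
\end{itemize}
\end{teo}

The two theorems together give the following classification.

\begin{cor}\label{cor:class}
Let $(\alpha,\beta)\ne(0,\frac23)$ satisfy \eqref{eq:exp} and let $\mu\in\R$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] A self-similar profile exists for every $K$ satisfying \eqref{eq:hom} and \eqref{eq:bounds}, every $\rho$ comparable to $s^\mu$, and every $v_0>0$.
\item[\rm(b)] $\mu>0$, and $\alpha>0$ or $\beta<\frac23$.
\end{itemize}
\end{cor}

\begin{rmk}
At $(\alpha,\beta)=(0,\frac23)$ we do not know whether the limit required in (E3) can be dispensed with. For $\alpha=0$ and $\beta>\frac23$ the answer depends on the kernel, as (E4) and Theorem \ref{thm:non}(ii) show. Part (iii) shows that the largeness condition on the fusion rate in \cite[Theorem 2.7]{CV1} is necessary, up to the value of the constant.
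\end{rmk}

\subsection{Uniqueness and long-time behavior}

\begin{defi}\label{def:sol}
Let $\alpha\ge0$. A weak-$*$ continuous family $(g_t)\subset\mathscr M^I_+$, indexed by an interval, is a \emph{solution} of \eqref{eq:ss} if $\int(v^{-\alpha}+v^\beta)\dd g_t$ is locally bounded in $t$ and, in the sense of distributions in $t$,
\begin{equation}\label{eq:weakt}
\frac{\mathrm d}{\mathrm dt}\int\psi\dd g_t=\int(\D\psi-F\partial_a\psi)\dd g_t+\frac12\iint K\big[\psi(\eta+\eta')-\psi(\eta)-\psi(\eta')\big]\dd g_t\dd g_t'
\end{equation}
for all $\psi\in C^1_c((0,\infty)^2)$ and all $\psi=\psi(v)\in C_c^1(0,\infty)$. Its \emph{volume marginal} $G_t$ is the image of $g_t$ under $\eta\mapsto v$.
\end{defi}

The second class of test functions ensures that no clusters enter from $a=\infty$. If $K$ is independent of the areas, it says that $G_t$ solves Smoluchowski's equation in self-similar variables.

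\begin{teo}\label{thm:stab}
Let $\alpha\ge0$ and $K=K(v,v')$. Let $\rho$ be positive, non-decreasing, unbounded and of class $C^1$.
\begin{itemize}
\item[\rm(i)] Two self-similar profiles with $\int(1+a)(v^{-\alpha}+v^2)\dd g<\infty$ are equal if they have the same volume marginal.
\item[\rm(ii)] Let $(g_t)_{t\ge0}$ be a solution with $\int a(v^{-\alpha}+v^2)\dd g_0<\infty$. Assume that $\int(v^{-2\alpha}+v^3)\dd G_t$ is bounded and that $G_t\to G\ne0$ narrowly as $t\to\infty$. Then there is a profile $g$ as in {\rm(i)} with volume marginal $G$, and $g_t\to g$ narrowly.
\end{itemize}
\end{teo}

The theorem applies to $r=Ra^\mu v^\sigma$ for all $R,\mu>0$. It reduces uniqueness and stability to the corresponding questions for Smoluchowski's equation. Those remain open for general kernels, but for the constant kernel we obtain an unconditional result.

\begin{cor}\label{cor:const}
Let $K\equiv2$ and let $\rho$ be as in Theorem \ref{thm:stab}. For every $v_0>0$ there is exactly one self-similar profile with total volume $v_0$ and $\int(1+a)(1+v^2)\dd g<\infty$. Every solution with $M_1(g_0)=v_0$ and $\int(1+v^3+a+av^2)\dd g_0<\infty$ converges to it narrowly as $t\to\infty$.
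\end{cor}

\section{Existence of self-similar profiles}\label{sec:ex}

By Appendix \ref{app:scale} we may take $v_0=1$. In this section $n\ge5$ is a large integer, and constants do not depend on $n$.

\subsection{The truncated stationary problem}

We use the coordinates $u=c_0v^{-1/3}$ and $b=a/v$. In them $s=b/u$, and the field $V$ reads $\dot u=u/3$, $\dot b=b/3-r(b-u)$. Consider the compact triangle and the continuous field
\[
T_n:=\{c_0n^{-\frac13}\le u\le b\le2n\},\qquad V_n:\quad\dot u=\frac u3\,\zeta\Big(\frac un\Big),\quad\dot b=\frac b3\,\zeta\Big(\frac bn\Big)-r(b-u).
\]
We have $\dot u\ge0$ everywhere, $\dot b\le0$ on $\{b=2n\}$, and $\dot b=\dot u$ on $\{b=u\}$. So at each point of $T_n$, a short segment in the direction $V_n$ stays in $T_n$. Write $\zeta_n:=\zeta(u/n)$ and note that on $T_n$
\begin{equation}\label{eq:cut}
\zeta_n<1\quad\Longrightarrow\quad v<(c_0/n)^3\le1\ \text{ and }\ s<2 .
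\end{equation}
We truncate collisions by setting
\[
\eta\oplus\eta':=\min\Big(1,\frac n{v+v'}\Big)(\eta+\eta').
\]
The volume of $\eta\oplus\eta'$ is $\min(v+v',n)$, and its $b$-coordinate is a convex combination of $b$ and $b'$. Since also $S+S\subset S$, the operation $\oplus$ maps $T_n\times T_n$ continuously into $T_n$.

\begin{prop}\label{prop:trunc}
There is a non-negative measure $g_n$ on $T_n$ with $M_1(g_n)=1$ such that, for all $\varphi\in C^1$,
\begin{equation}\label{eq:weakn}
\int v\,V_n\cdot\nabla\varphi\dd g_n+\iint Kv\,[\varphi(\eta\oplus\eta')-\varphi(\eta)]\dd g_n\dd g_n'=0 .
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal P$ be the set of probability measures on $T_n$, which is convex and weak-$*$ compact. For $\m\in\mathcal P$ put
\[
L_\m\varphi(\eta):=V_n\cdot\nabla\varphi(\eta)+\int\frac{K(\eta,\eta')}{v'}[\varphi(\eta\oplus\eta')-\varphi(\eta)]\,\m(\mathrm d\eta').
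\]
At a minimum point of $\varphi$ on $T_n$ both terms are non-negative. Hence the subspace $\{L_\m\varphi:\varphi\in C^1\}$ of $C(T_n)$ does not meet the open cone of strictly negative functions. By the Hahn--Banach theorem, the convex set
\[
I(\m):=\Big\{\tilde\m\in\mathcal P:\ \int L_\m\varphi\dd\tilde\m=0\text{ for all }\varphi\in C^1\Big\}
\]
is not empty. The graph of $I$ is closed, since $\int L_\m\varphi\dd\tilde\m$ is jointly continuous in $(\m,\tilde\m)$.

The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that a set-valued self-map of a compact convex subset of a locally convex space has a fixed point, provided its graph is closed and its values are non-empty and convex. Take $\m_n\in I(\m_n)$ and $g_n:=\m_n/v$.
\end{proof}

We record two consequences. First, choosing $\varphi=\varphi(v)$ with derivative $h$ gives
\begin{equation}\label{eq:fluxn}
\int\zeta_nv^2h(v)\dd g_n=\iint Kv\int_v^{\min(v+v',n)}h(x)\dd x\dd g_n\dd g_n' .
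\end{equation}
Both sides integrate $h$ against a finite measure, so \eqref{eq:fluxn} holds for every Borel function $h\ge0$.

Second, let $\psi=v\varphi$ satisfy $\partial_a\psi\ge0$, that is, $\partial_b\varphi\ge0$. Using $\zeta(b/n)\le\zeta_n$ and symmetrizing, we get
\begin{equation}\label{eq:ineqn}
0\le\int(\zeta_n\D\psi-F\partial_a\psi)\dd g_n+\frac12\iint K\big[(v+v')\varphi(\eta\oplus\eta')-\psi(\eta)-\psi(\eta')\big]\dd g_n\dd g_n' .
\end{equation}

\subsection{Moment estimates for the volume and the area}

In this subsection $M_m=M_m(g_n)$.

\begin{prop}\label{prop:vol}
We have $M_m\le C(m,\alpha,\beta,K_0,K_1)$ for every $m>\gamma$. The same holds for $m=\gamma$ if $\alpha=0$, and for every $m\in\R$ if $\alpha>0$.
\end{prop}

\begin{proof}
We always use \eqref{eq:fluxn} with $h=x^{m-2}$.

Let $\gamma<m<1$ and $I_j=(2^{-j-1},2^{-j}]$. We keep only the pairs with $v$ and $v'$ in the same $I_j$, $j\ge0$. By the Cauchy--Schwarz inequality,
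\[
M_m\ge c\sum_{j\ge0}2^{j(m-\gamma)}\Big(\int_{v\in I_j}v^m\dd g_n\Big)^2\ge c\Big(\int_{v\le1}v^m\dd g_n\Big)^2 .
\]
As $M_m\le1+\int_{v\le1}v^m\dd g_n$, this bounds $M_m$. If $\alpha=0$ and $m=\gamma$, we keep the pairs $v\le v'\le1$ instead. For them $Kv\int_v^{2v}h\ge c(vv')^\gamma$, and we conclude in the same way.

Next let $m\ge\max(2,2-\beta)$. Since $v\int_v^{v+v'}h\le C\vl\,\vu^{m-1}$, \eqref{eq:cut} gives
\[
M_m-1\le CM_{1+\kappa}M_{m-1+\beta}.
\]
If $\kappa\le0$, then $\gamma<1+\kappa\le1$ and $M_{1+\kappa}$ is already bounded. If $\kappa>0$, H\"older's inequality for the probability measure $\m_n$ gives $M_{1+\kappa}\le M_m^{\kappa/(m-1)}$. Similarly $M_{m-1+\beta}\le M_m^{(m-2+\beta)/(m-1)}$. The total power of $M_m$ is $(m-2+\max(\beta,\gamma))/(m-1)<1$, so $M_m$ is bounded. Interpolation covers all $m>\gamma$. In particular there is $L\geq1$ with
\begin{equation}\label{eq:bulk}
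\m_n\{L^{-1}\le v\le L\}\ge\tfrac12 .
\end{equation}

Finally let $\alpha>0$ and $m\le\gamma$. Keeping the pairs $v\le L^{-1}\le v'\le L$ and using \eqref{eq:bulk}, we find $\int_{v\le1/L}v^{m-\alpha}\dd g_n\le CM_m$. Thus $M_m\le C\delta^\alpha M_m+\delta^{m-1}$ for $\delta\le L^{-1}$, and we choose $\delta$ small.
\end{proof}

\begin{prop}\label{prop:E4}
Under {\rm(E1)}, {\rm(E2)} or {\rm(E4)}, $M_m$ is bounded for some $m<\kappa+\frac23$.
\end{prop}

\begin{proof}
Under (E1) or (E2) this follows from Proposition \ref{prop:vol}, because $\beta<\frac23$ is equivalent to $\gamma<\kappa+\frac23$.

Assume (E4), and let $M_k^\delta$ be the moments of $g_n$ restricted to $\{v\ge\delta\}$. For fixed $\delta$ and large $n$, \eqref{eq:fluxn} with $h=1$ gives $M_2^\delta\le2K_0M_1M_{1+\beta}$. By Proposition \ref{prop:vol} and \eqref{eq:bulk}, the ratios $M_1/M_1^\delta$ and $M_{1+\beta}/M_{1+\beta}^\delta$ tend to $1$ as $\delta\to0$, uniformly in $n$. H\"older's inequality gives $M_1^\delta M_{1+\beta}^\delta\le M_\beta^\delta M_2^\delta$. Since $K_1/(2K_0)>\frac13$, we can fix $\delta>0$ and $\lambda_0\in(\frac13,1)$ such that $K_1M_\beta^\delta\ge\lambda_0$ for large $n$.

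Choose $m\in(1-\lambda_0,\frac23)$ and $h=(1-m)x^{m-2}\one_{x<\delta}$. Keeping the pairs $v<\delta\le v'$ in \eqref{eq:fluxn}, we obtain
\[
(1-m)\int_{v<\delta}v^m\dd g_n\ge\lambda_0\int_{v<\delta}(v^m-\delta^{m-1}v)\dd g_n\ge\lambda_0\int_{v<\delta}v^m\dd g_n-\delta^{m-1}.
\]
As $\lambda_0>1-m$, the claim follows.
\end{proof}

\begin{prop}\label{prop:area}
Assume one of {\rm(E1)--(E4)}. There is $\Lambda_1=\Lambda_1(\alpha,\beta,K_0,K_1)$ such that, if $\rho\ge\Lambda_1$ on $[s_*,\infty)$ for some $s_*\ge2$, then
\begin{equation}\label{eq:area}
\int aw\dd g_n\le C,\qquad\int_{v<\delta}av^\kappa\dd g_n\le C\int_{v<\delta}v^{\kappa+\frac23}\dd g_n+C\delta^{1-\gamma}\quad(\delta>0).
\end{equation}
\end{prop}

\begin{proof}
Put $\varepsilon=0$ if $\kappa\le0$, and $\varepsilon=\frac12\min(\frac23-\beta,1-\gamma)$ if $\kappa>0$. In all four cases $M_{\kappa+2/3-\varepsilon}$ is bounded, by Propositions \ref{prop:vol} and \ref{prop:E4}.

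Take $\psi=aw(v)$ in \eqref{eq:ineqn}. The double integral, with its factor $\frac12$, equals
\[
\iint Ka\,[w(\min(v+v',n))-w(v)]\dd g_n\dd g_n'\le\int aH(v)\dd g_n,
\]
where
\[
H(v):=K_0\int(v^\kappa v'^\beta+v^\beta v'^\kappa)\Big[\big((v+v')^\kappa-v^\kappa\big)_++2vv'+v'^2\Big]\dd g_n' .
\]
The positive part vanishes if $\kappa\le0$. If $\kappa>0$, it is at most $v^\kappa(v'/v)^\theta$ for every $\theta\in[\kappa,1]$. We use $\theta=\kappa+\varepsilon$ against $v^\kappa v'^\beta$ and $\theta=\beta+\varepsilon$ against $v^\beta v'^\kappa$. Both products equal $v^{\kappa-\varepsilon}v'^{\gamma+\varepsilon}$. The other terms involve $M_{1+\kappa},M_{1+\beta},M_{2+\kappa},M_{2+\beta}$, all of order larger than $\gamma$. By Proposition \ref{prop:vol},
\[
H(v)\le C(v^{\kappa-\varepsilon}+v^{1+\beta}).
\]
Moreover $\D\psi=a[(\frac13-\kappa)v^\kappa-\frac53v^2]$, and \eqref{eq:cut} gives $\zeta_n\D\psi\le a(Cv^\kappa-\frac53v^2)$. Since $1+\beta<2$, there are $C_1$ and $L_1$ such that
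\[
\zeta_n\D\psi+aH\le a(W-w),\qquad W(v):=C_1v^{\kappa-\varepsilon}\one_{v\le L_1}.
\]
As $\varepsilon\le1-\gamma$, we have $W\le C_2v^{\gamma-1}w$. These constants depend only on $\alpha,\beta,K_0,K_1$.

Set $\Lambda_1:=4C_2$. For $s\ge s_*$ we have $F\ge2C_2v^{\gamma-1}a$, and so $aW\le\frac12Fw$. For $s\le s_*$ we have $a\le c_0s_*v^{2/3}$. Hence
\begin{equation}\label{eq:point}
\zeta_n\D\psi+aH-Fw\le c_0s_*v^{\frac23}W-aw-\tfrac12Fw .
\end{equation}
Inserting this in \eqref{eq:ineqn} yields $\int(a+F)w\dd g_n\le C$. For the second estimate, observe that $av^\kappa\le C\delta^{1-\gamma}Fw$ when $s\ge s_*$ and $v<\delta$.
\end{proof}

\subsection{Exponential moments}

\begin{prop}\label{prop:expo}
Under the assumptions of Proposition \ref{prop:area}, there is $p_0>0$ such that $\int z(e^{p_0z}-1)\dd g_n\le C$.
\end{prop}

\begin{proof}
For $0<p\le1$ put
\[
E(z):=\frac{e^{pz}-1}p,\qquad X:=\int zE\dd g_n,\qquad A_j:=\int v^jE\dd g_n .
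\]
For $j\in[0,1]$ we have $E-z\le\min(1,pz)E\le(pz)^{1-j}E$. Also $\int v^jz\dd g_n\le C$ for $j\in[\kappa,1)$, by Propositions \ref{prop:vol} and \ref{prop:area}. Therefore
\begin{equation}\label{eq:Aj}
A_j\le C+p^{1-j}X\qquad\text{for }\max(\kappa,0)\le j<1 .
\end{equation}

\emph{Step 1.} Take $\psi=P(z):=\int_0^zE$ in \eqref{eq:ineqn}. Convexity of $E$ gives $P\le\frac12zE$, and hence $\D\psi\le-\frac16zE$. The function $\psi/v$ increases along rays through the origin. So the bracket in \eqref{eq:ineqn} is at most $P(z+z')-P(z)-P(z')=E(z)E(z')$. Where $\zeta_n<1$, \eqref{eq:cut} gives $zE\le Cv$. We conclude that
\begin{equation}\label{eq:X}
X\le C+6K_0A_\kappa A_\beta .
\end{equation}

\emph{Step 2.} Suppose $\kappa<0$. Take $\psi=E(z)\chi(v)$ with $\chi=(1-v)_+^2$, and put $U:=\int v^\kappa\psi\dd g_n$. Here $(v+v')\varphi(\eta\oplus\eta')=\psi(\eta+\eta')$ and $\D\psi\le E$. We have $\chi(v+v')\le\chi(v)\chi(v')$ and $E(z+z')=E(z)+E(z')+pE(z)E(z')$. So the bracket in \eqref{eq:ineqn} is at most
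\[
p\psi(\eta)\psi(\eta')-\psi(\eta)(1-\chi(v'))-\psi(\eta')(1-\chi(v)).
\]
Since $v^\beta\le v^\kappa$ on the support of $\chi$, it follows that
\[
K_1U\int v^\beta(1-\chi)\dd g_n\le A_0+pK_0U^2 .
\]
By \eqref{eq:bulk} and \eqref{eq:Aj},
\begin{equation}\label{eq:U}
U\le C(1+pX+pU^2).
\end{equation}
Note also that $A_\kappa\le4U+2^\alpha A_0$ and $A_\beta\le A_\kappa+A_{\beta_+}$, where $\beta_+=\max(\beta,0)$.

\emph{Step 3.} If $\kappa\ge0$, set $U:=0$. With $\theta:=1-\beta_+$, we have in both cases \eqref{eq:X}, \eqref{eq:U} and
\[
A_\kappa+A_\beta\le C(1+U+p^\theta X).
\]
Thus $Z:=X+U$ is bounded by a constant $C_*$ whenever $p^\theta Z^2\le1$. For fixed $n$, the function $p\mapsto p^\theta Z^2$ is continuous and tends to $0$ as $p\to0$. Choose $p_0\le1$ with $p_0^\theta C_*^2<1$. Then this function cannot take the value $1$ on $(0,p_0]$. Hence $X\le C_*$ at $p=p_0$.
\end{proof}

\subsection{Removal of the truncation}

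Assume \eqref{eq:strong}. By Propositions \ref{prop:vol} and \ref{prop:area}, the probability measures $\m_n$ are tight on $S$. We pass to a subsequence such that $\m_n\to\m=vg$ narrowly. It remains to exclude that area is lost at $v=0$. For this we use the flux identity
\begin{equation}\label{eq:flux}
\int v^2h(v)\dd g=\iint Kv\int_v^{v+v'}h(x)\dd x\dd g\dd g'\qquad\text{for all Borel }h\ge0,
\end{equation}
together with the next lemma, which is also needed in Section \ref{sec:non}.

\begin{lem}\label{lem:rate}
Let $g\in\mathscr M^I_+$ satisfy \eqref{eq:flux} and $0<M_1(g)<\infty$. If $M_m(g)<\infty$ for some $m\in[0,1)$, then
\begin{equation}\label{eq:rate}
\limsup_{v\to0}\ \sup_{a\ge c_0v^{2/3}}\int K(\eta,\eta')\min\Big(1,\frac{v'}v\Big)\dd g'\ge1-m .
\end{equation}
In particular, if $\alpha=0$, $\beta\ge\frac23$, $K$ has a limit at the origin and $M_{2/3}(g)<\infty$, then
\begin{equation}\label{eq:third}
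\int K(0,\eta')\dd g'\ge\tfrac13 .
\end{equation}
\end{lem}

\begin{proof}
Let $v_*$ be the infimum of $v$ on the support of $g$, and suppose $v_*>0$. Then $\int K\dd g'$ is bounded for $v\in[v_*,v_*+1]$. Taking $h=\one_{x<v_*+\varepsilon}$ gives $v_*\m\{v<v_*+\varepsilon\}\le C\varepsilon\,\m\{v<v_*+\varepsilon\}$, which is false for small $\varepsilon$. So $v_*=0$.

Now take $h=(1-m)x^{m-2}\one_{x<\delta}$. Since $1-(1+y)^{m-1}\le\min(1,y)$ for $y\ge0$,
\[
(1-m)\int_{v<\delta}v^m\dd g\le\int_{v<\delta}v^m\Big(\int K\min\Big(1,\frac{v'}v\Big)\dd g'\Big)\dd g .
\]
The left side is positive and finite for every $\delta>0$, and \eqref{eq:rate} follows. For \eqref{eq:third}, take $m=\frac23$ and use dominated convergence with
\begin{equation}\label{eq:dom}
K\min(1,v'/v)\le2K_0v'^\gamma\qquad\text{for }\kappa\ge0 .\qedhere
\end{equation}
\end{proof}

\begin{prop}\label{prop:dust}
Under each of {\rm(E1)--(E4)}, $\displaystyle\lim_{\delta\to0}\limsup_{n\to\infty}\int_{v<\delta}av^\kappa\dd g_n=0$.
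\end{prop}

\begin{proof}
Put $Y_n(\delta):=\int_{v<\delta}v^{\kappa+2/3}\dd g_n$ and $Y_*:=\lim_{\delta\to0}\limsup_nY_n(\delta)$. By \eqref{eq:area} it suffices to show $Y_*=0$. This follows from Proposition \ref{prop:E4}, except in the case (E3).

Assume (E3). By Proposition \ref{prop:vol}, $Y_*$ and $M_{2/3}(g)$ are finite. For $h\in C_c(0,\infty)$, the continuous function $Kv\int_v^{v+v'}h$ is bounded by $Cvv'$. We can therefore let $n\to\infty$ in \eqref{eq:fluxn}. So $g$ satisfies \eqref{eq:flux}, and hence \eqref{eq:third}.

Fix $\chi\in C_c(S)$ with $0\le\chi\le1$. Let $\delta$ be so small that $\chi=0$ on $\{v<\delta\}$, and let $\delta'<\delta/2$. Use \eqref{eq:fluxn} with $h=\frac13x^{-4/3}\one_{x<\delta}$. Keeping the pairs $v<\delta'$, $v'\ge\delta$ and the pairs $v\le v'<\delta'$, we get
\[
\tfrac13Y_n(\delta)\ge\Big(1-\big(\tfrac{\delta'}\delta\big)^{\frac13}\Big)Y_n(\delta')\inf_{\eta\in S,\ v<\delta'}\int\chi(\eta')K(\eta,\eta')\dd g_n'+cY_n(\delta')^2 .
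\]
Let $n\to\infty$, then $\delta'\to0$, then $\delta\to0$, and finally $\chi\uparrow1$. By \eqref{eq:third}, $\frac13Y_*\ge\frac13Y_*+cY_*^2$. Thus $Y_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For $v\le1$ we have $\omega\le4av^\kappa$, and for $v\ge\delta$ we have $\omega\le C_\delta z$. By Propositions \ref{prop:expo} and \ref{prop:dust}, the measures $\omega g_n$ are bounded and tight on $S$. So $\omega g_n\to\omega g$ narrowly, and the same holds for their tensor squares.

Fix $\varphi\in C_c^1((0,\infty)^2)$. For large $n$ we may replace $V_n$ by $V$ and $\oplus$ by $+$ in \eqref{eq:weakn}. Furthermore,
\[
Kv|\Delta\varphi|\le CKv\,\one_{z\le C}\min(1,z')\le C\omega(\eta)\omega(\eta').
\]
Hence we can pass to the limit, and $g$ is a profile with $M_1(g)=1$.

The bounds of Propositions \ref{prop:vol}, \ref{prop:area} and \ref{prop:expo} pass to $g$ by lower semicontinuity. The first two give \eqref{eq:decay} on $\{z\le1\}$. On $\{z\ge1\}$ take $p=p_0/4$. If $\alpha\le0$, the factor $v^k+av^{-\alpha}$ is bounded by a power of $z$, and Proposition \ref{prop:expo} suffices. If $\alpha>0$, we combine that proposition with the Cauchy--Schwarz inequality and the finiteness of $M_{2k}(g)$ and $M_{-2\alpha}(g)$.
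\end{proof}

\section{Non-existence of self-similar profiles}\label{sec:non}

\subsection{Estimates for arbitrary profiles}

Put $\theta:=1-\max(\beta,\gamma,0)\in(0,1]$ and $\nu(v):=v+v^{1+\kappa}\one_{v\le1}$. For every $\delta>0$,
\begin{equation}\label{eq:nu}
K\,\vl\,\vu^\theta\,\one_{\vu\ge\delta}\le C_\delta\big(v\,\nu(v')+v'\nu(v)\big).
\end{equation}
Indeed, the left side is at most $2K_0\vu\cdot\vl^{1+\kappa}\vu^{\beta+\theta-1}$. The last factor is bounded for $\vu\ge\delta$. If $\vl>1$, then $\vl^{1+\kappa}\vu^{\beta+\theta-1}\le\vl^{\gamma+\theta}\le\vl$.

The following lemma is proved in Appendix \ref{app:test}.

\begin{lem}\label{lem:test}
Let $g$ be a self-similar profile.
\begin{itemize}
\item[\rm(a)] $\int\omega\dd g<\infty$. In particular, $K\vl\,\one_{\vu\ge\delta}$ is integrable for $g\otimes g$, for every $\delta>0$.
\item[\rm(b)] Let $\varphi\in C^1$ be bounded and non-negative. If $vV\cdot\nabla\varphi$ is integrable for $g$ and $Kv(\Delta\varphi)_-$ is integrable for $g\otimes g$, then the left side of \eqref{eq:weak} is non-positive.
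\item[\rm(c)] The flux identity \eqref{eq:flux} holds.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:mass}
Every self-similar profile satisfies
\[
m(x):=\m\{v<x\}\le C_0x^{1-\gamma}\qquad\text{for all }x>0,
\]
where $C_0$ depends only on $\gamma$ and on a lower bound for $K$ on $\{v,v'\in[\frac12,1]\}$. If $v_0=1$, then also $\m\{v\notin[L^{-1},L]\}\le\frac18$ for some $L=L(\alpha,\beta,K_0,K_1)$.
\end{lem}

\begin{proof}
Take $h=\one_{(0,2x)}$ in \eqref{eq:flux} and keep the pairs in $[x/2,x)^2$. This gives
\[
\big(m(x)-m(x/2)\big)^2\le Cx^{1-\gamma}m(2x).
\]
Suppose that $m(x)\le Bx^{t(1-\gamma)}$ for all $x$, with some $t\in[0,1]$. Summing over dyadic intervals, we get $m(x)\le C'B^{1/2}x^{(1+t)(1-\gamma)/2}$, where $C'$ does not depend on $t$ or $B$. We start from $t=0$, $B=v_0$ and iterate. In the limit, the first claim follows with $C_0=C'^2$.

Let $v_0=1$. Since $1+\kappa>\gamma$, the first claim gives $\int\nu\dd g\le C$. For $h=x^{\theta-1}\one_{x>1}$ we have $v\int_v^{v+v'}h\le C\vl\,\vu^\theta\one_{\vu\ge1/2}$. By \eqref{eq:flux} and \eqref{eq:nu}, $\int_{v>1}v^{1+\theta}\dd g\le C$. The second claim follows.
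\end{proof}

\subsection{The obstruction due to dust}

\begin{proof}[Proof of Theorem \ref{thm:non}{\rm(i)}]
Suppose that $g$ is a profile. On $S\cap\{v\le1\}$ we have $\omega\ge v^{\kappa+2/3}$. Since $\kappa+\frac23\le\gamma<1$, Lemma \ref{lem:test}(a) gives $M_\gamma(g)<\infty$. As $\kappa>0$, we have $\sup_aK(\eta,\eta')\to0$ as $v\to0$ for each $\eta'$. By \eqref{eq:dom} and dominated convergence, the left side of \eqref{eq:rate} vanishes. This contradicts Lemma \ref{lem:rate} with $m=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non}{\rm(ii)}]
Suppose that $g$ is a profile. Lemma \ref{lem:test}(a) gives $M_{2/3}(g)<\infty$, and so $M_\beta(g)<\infty$. The kernel has the limit $K(0,\eta')=\vartheta v'^\beta$. By \eqref{eq:third},
\[
\lambda_0:=\vartheta M_\beta(g)\ge\tfrac13=1-\beta+2d,\qquad d:=\tfrac12\big(\beta-\tfrac23\big)>0 .
\]
Taking for $h$ in \eqref{eq:flux} the indicator of a point shows that the volume marginal has no atoms. Thus $Y(x):=\int_{v<x}v^\beta\dd g$ is continuous, and we can choose $x$ with $\vartheta Y(x)=d$.

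Use \eqref{eq:flux} with $h(y)=(1-\beta)y^{\beta-2}\one_{y<x}$, and keep the pairs $v<x\le v'$. By Lemma \ref{lem:mass},
\[
(1-\beta)Y(x)\ge\big(\lambda_0-\vartheta Y(x)\big)\big(Y(x)-x^{\beta-1}m(x)\big)\ge(\lambda_0-d)\big(Y(x)-C_0\big).
\]
Here $C_0$ depends only on $\beta$, because $K\ge(vv')^{\beta/2}$. If $\vartheta C_0<d^2$, multiplying by $\vartheta$ gives $(1-\beta)d\ge(1-\beta+d)(d-\vartheta C_0)$. This implies $d^2\le(1-\beta+d)\vartheta C_0\le\vartheta C_0$, a contradiction.
\end{proof}

\subsection{The obstruction due to weak fusion}

\begin{proof}[Proof of Theorem \ref{thm:non}{\rm(iii)}]
By Appendix \ref{app:scale} we may take $v_0=1$. Let $g$ be a profile and assume $R:=\sup\rho<\infty$. We show that $R$ is bounded below by a positive constant. All constants in this proof depend only on $\alpha,\beta,K_0,K_1$.

Let $b_*$ be a median of $b$ under the probability measure $\m$, and put $x:=b/b_*$. With $L$ as in Lemma \ref{lem:mass} and $2\delta\le L^{-1}$, define
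\[
\varphi:=\Phi(x)\chi(v),\qquad\Phi(x):=\frac x{1+x},\qquad\chi(v):=1-\zeta(v/\delta).
\]
The value of $x$ at $\eta+\eta'$ is $\bar x=tx+(1-t)x'$, where $t=v/(v+v')$. Since $\Phi(\bar x)\ge t\Phi(x)$ and $\chi$ is non-decreasing, $v(\Delta\varphi)_-\le\vl\,\one_{\vu\ge\delta}$. Also,
\[
V\cdot\nabla\varphi=\chi\,x\Phi'(x)\Big(\frac13-r\Big(1-\frac1s\Big)\Big)-v\,\partial_v\chi\,\Phi(x)
\]
is bounded on $S$. So Lemma \ref{lem:test}(b) applies. Put $\psi=v\varphi$. After symmetrizing and using Lemma \ref{lem:mass}, we obtain
\begin{equation}\label{eq:weakfus}
\frac13\int\chi\,x\Phi'(x)\dd\m+\frac12\iint K\big[\psi(\eta+\eta')-\psi(\eta)-\psi(\eta')\big]\dd g\dd g'\le R\delta^{\gamma-1}+C\delta^{1-\gamma}.
\end{equation}
The bracket is non-negative, because $\Phi$ is concave and non-negative and $\chi$ is non-decreasing.

Let $B_1$, $B_2$, $B_3$ be the parts of $\{L^{-1}\le v\le L\}$ where $x\le\frac12$, $\frac12<x\le1$ and $x\ge1$, respectively. On these sets $\chi=1$. By the choice of $b_*$ and $L$,
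\[
\m(B_1)+\m(B_2)\ge\tfrac38,\qquad\m(B_3)\ge\tfrac38 .
\]
On $B_2$ we have $x\Phi'(x)\ge\frac29$. On $B_1\times B_3$ the bracket equals
\[
(v+v')\,\frac{t(1-t)(x-x')^2}{(1+x)(1+x')(1+\bar x)}\ge\frac1{24}\,\frac{vv'}{v+v'} .
\]
Hence the left side of \eqref{eq:weakfus} is at least $c\,\m(B_2)+c\,\m(B_1)\m(B_3)\ge c_1>0$, where $c_1$ does not depend on $\delta$. Fix $\delta$ with $C\delta^{1-\gamma}\le c_1/2$. Then $R\ge\frac12c_1\delta^{1-\gamma}$.
\end{proof}

\section{Uniqueness and stability}\label{sec:stab}

In this section the assumptions of Theorem \ref{thm:stab} hold. In particular $\kappa\le0$ and $w\ge1$.

\subsection{Loss of memory of the shape}

For $N\ge1$ we compare two areas by means of
\[
d_N(a,\tilde a):=(a+\tilde a)\Big(\frac{|a-\tilde a|}{a+\tilde a}\Big)^N\le a+\tilde a .
\]
This function is convex and homogeneous of degree one. It is therefore subadditive, so collisions do not increase it. The next lemma shows that fusion contracts it at a rate that can be made as large as we wish.

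Let $\Psi_\tau$ be the flow of $V$. It is of class $C^1$ and is defined on $S$ for all $\tau\ge0$, since $a$ decreases along it and $\{s=1\}$ is a trajectory. It sends $v$ to $ve^{-\tau}$.

\begin{lem}\label{lem:contract}
Along two trajectories in $S$ with the same volume and different areas,
\[
\frac{\mathrm d}{\mathrm d\tau}\log d_N(a,\tilde a)\le-\frac23-\Gamma_Nv^{\gamma-1},\qquad\Gamma_N:=\inf_{s\ge1}\rho(s)\Big(\frac Ns+\frac{s-1}{2s}\Big).
\]
Moreover, $\Gamma_N\to\infty$ as $N\to\infty$.
\end{lem}

\begin{proof}
We may assume $s>\tilde s$. Put $q=\rho(s)(1-1/s)$, and define $\tilde q$ in the same way from $\tilde s$. Then $\dot a=-(\frac23+v^{\gamma-1}q)a$, and so
\[
\frac{\mathrm d}{\mathrm d\tau}\log(a+\tilde a)=-\frac23-v^{\gamma-1}\frac{sq+\tilde s\tilde q}{s+\tilde s}\le-\frac23-v^{\gamma-1}\frac q2 .
\]
Since $\rho$ is non-decreasing, $q-\tilde q\ge\rho(s)(s-\tilde s)/(s\tilde s)$. Therefore
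\[
\frac{\mathrm d}{\mathrm d\tau}\log\frac{a-\tilde a}{a+\tilde a}=-v^{\gamma-1}\frac{2s\tilde s(q-\tilde q)}{s^2-\tilde s^2}\le-v^{\gamma-1}\frac{\rho(s)}s .
\]
This proves the inequality. For any $s_1\ge2$ we have $\Gamma_N\ge\min(N\rho(1)/s_1,\rho(s_1)/4)$, which gives the last claim.
\end{proof}

\begin{prop}\label{prop:eternal}
Let $(g_t)_{t\in\R}$ and $(\tilde g_t)_{t\in\R}$ be solutions whose volume marginals equal the same measure $G$ at all times. If $\int w\dd G<\infty$ and $\sup_t\int aw\dd(g_t+\tilde g_t)<\infty$, then $g_t=\tilde g_t$ for all $t$.
\end{prop}

\begin{proof}
\emph{Step 1: Duhamel's formula.} The collision rate $\lambda(v):=\int K(v,v')\dd G'$ is continuous and at most $C(v^\kappa+v^\beta)$. The function
\[
e_\tau(v):=\exp\Big(\tau-\int_{ve^{-\tau}}^v\lambda(x)\frac{\mathrm dx}x\Big)
\]
is of class $C^1$. We claim that for all $t\in\R$ and $T>0$,
\begin{equation}\label{eq:duh}
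g_t=(\Psi_T)_\#(e_Tg_{t-T})+\int_0^T(\Psi_\tau)_\#\big(e_\tau Q^+(g_{t-\tau})\big)\dd\tau .
\end{equation}
Let $0\le\psi\in C_c^1((0,\infty)^2)$. At time $t-\tau$, test \eqref{eq:weakt} with $\zeta(a/M)\,e_\tau(v)\,\psi(\Psi_\tau\eta)$, which has compact support in $S$. The only error term contains $V\cdot\nabla\zeta(a/M)$, and it is non-negative. Letting $M\to\infty$ gives \eqref{eq:duh} with ``$\ge$''. The same computation with $\psi=\psi(v)$ and no cut-off shows that both sides have the volume marginal $G$. So they are equal.

\emph{Step 2: coupling.} Disintegrate $g_t$ and $\tilde g_t$ with respect to $v$. For each $(t,v)$, couple the two conditional laws of the area optimally for the cost $d_N$. For a continuous non-negative cost, optimal couplings can be chosen measurably in a parameter \cite[Corollary 5.22]{Vi}. Integrating against $G$, we obtain measures $\pi_t$ in the variables $(a,\tilde a,v)$ with marginals $g_t$ and $\tilde g_t$. Let $D_t$ be the volume marginal of $d_N\pi_t$. Then $\sup_t\int w\dd D_t<\infty$.

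Replace $g$ by $\pi$ on the right side of \eqref{eq:duh}, where collisions add all three coordinates and the flow acts on both areas. Since $K$ and $e_\tau$ depend only on the volumes, the result is another measure with marginals $g_t$ and $\tilde g_t$. For $G$-almost every $v$, its conditional cost is at least that of $\pi_t$. By Lemma \ref{lem:contract} and the subadditivity of $d_N$, every Borel function $h=h(v)\ge0$ satisfies
\begin{equation}\label{eq:sub}
\int h\dd D_t\le\int P_Th\dd D_{t-T}+\int_0^T\!\!\int JP_\tau h\dd D_{t-\tau}\dd\tau ,
\end{equation}
where
\begin{gather*}
Jh(v):=\int K(v,v')h(v+v')\dd G',\qquad P_\tau h(v):=h(ve^{-\tau})\exp\int_0^\tau B(ve^{-y})\dd y,\\
B(v):=\tfrac13-\lambda(v)-\Gamma_Nv^{\gamma-1}.
\end{gather*}

\emph{Step 3: a Lyapunov function.} Put $w_0:=1+v$ and $\mathcal Aw_0:=-v\partial_vw_0+Bw_0$, so that $\partial_\tau P_\tau w_0=P_\tau\mathcal Aw_0$. We have $Jw_0\le\lambda w_0+C(v^\kappa+v^\beta)\le Cw$, and therefore
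\[
\mathcal Aw_0+Jw_0\le\tfrac13-\tfrac23v+C(v^\kappa+v^\beta)-\Gamma_Nv^{\gamma-1}.
\]
The exponents $0$, $\kappa$, $\beta$ lie in $(\gamma-1,1)$. We can thus fix $N$ so large that $\mathcal Aw_0+Jw_0\le-\frac12w_0$. With $h_0:=Jw_0+\frac14w_0$, this gives $\partial_\tau(e^{\tau/4}P_\tau w_0)\le-e^{\tau/4}P_\tau h_0$. Consequently
\begin{equation}\label{eq:lyap}
P_Tw_0\le e^{-T/2}w_0,\qquad\int_0^\infty e^{\tau/4}P_\tau h_0\dd\tau\le w_0 .
\end{equation}

\emph{Step 4: conclusion.} If $h\le Cw_0$, the first term on the right of \eqref{eq:sub} tends to $0$ as $T\to\infty$. By monotone convergence we then have, for every $h\ge0$,
\[
\int h\dd D_t\le\int_0^\infty\!\!\int JP_\tau h\dd D_{t-\tau}\dd\tau .
\]
Fix $t_0$ and put $\bar D:=\int_{-\infty}^{t_0}e^{t/4}D_t\dd t$. Taking $h=h_0$, integrating in $t$ and using \eqref{eq:lyap}, we find
\[
\int\Big(Jw_0+\frac{w_0}4\Big)\dd\bar D\le\int J\Big(\int_0^\infty e^{\tau/4}P_\tau h_0\dd\tau\Big)\dd\bar D\le\int Jw_0\dd\bar D<\infty .
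\]
Hence $\bar D=0$. So $g_t=\tilde g_t$ for almost every $t$, and for every $t$ by continuity.
\end{proof}

\subsection{Convergence to the profile}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{eq:weak} and \eqref{eq:flux}, a profile as in (i) is a stationary solution in the sense of Definition \ref{def:sol}. So (i) follows from Proposition \ref{prop:eternal}.

For (ii), we first show that $y(t):=\int aw\dd g_t$ is bounded. Define $H$ as in the proof of Proposition \ref{prop:area}, with $g_t$ in place of $g_n$. By assumption, the moments $M_k(g_t)$ are bounded for $2\kappa\le k\le3$. Hence $H\le C(v^\kappa+v^{1+\beta})\le Cw$.

Let $\Phi_M(a):=\int_0^a\zeta(x/M)\dd x$, which is concave and constant for large $a$. After a cut-off in $v$, the function $\Phi_M(a)w(v)$ agrees on $S$ with a sum of test functions allowed in \eqref{eq:weakt}. We remove the cut-off by Fatou's lemma in the fusion term, and by dominated convergence in the other terms. Since $\Phi_M$ is subadditive, we get for $t_1\le t_2$
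\[
\int\Phi_Mw\dd g_{t_2}\le\int\Phi_Mw\dd g_{t_1}+\int_{t_1}^{t_2}\!\!\int\big[\D(\Phi_Mw)+\Phi_MH-F\zeta(a/M)w\big]\dd g_t\dd t .
\]
We have $|\D(\Phi_Mw)|+\Phi_MH\le C\Phi_Mw$, so $y$ is locally bounded by Gr\"onwall's lemma. Now let $M\to\infty$. Since $\rho(s)\to\infty$, inequality \eqref{eq:point} holds with $\zeta_n=1$, $\varepsilon=0$ and a suitable $s_*$. It yields
\[
y(t_2)\le y(t_1)+\int_{t_1}^{t_2}(C-y(t))\dd t .
\]
Thus $y\le\max(y(0),C)$.

This bound, the moment assumption and the narrow convergence of $G_t$ show that the measures $(1+v^\kappa+v^\beta)g_t$ are bounded and tight on $S$ for large $t$. By \eqref{eq:weakt}, the function $t\mapsto\int\psi\dd g_t$ is globally Lipschitz for each $\psi\in C_c^1$. So every sequence $t_j\to\infty$ has a subsequence along which $g_{t_j+t}\to\hat g_t$ narrowly for all $t\in\R$. Tightness allows us to pass to the limit in \eqref{eq:weakt}. Therefore $(\hat g_t)_{t\in\R}$ is a solution with volume marginal $G$, and $\sup_t\int(1+a)w\dd\hat g_t<\infty$.

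By Proposition \ref{prop:eternal}, this solution coincides with each of its translates in time. It is thus a self-similar profile, and by (i) it does not depend on the sequence $(t_j)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:const}]
Theorem \ref{thm:ex}, case (E2), gives a profile with the stated moments.

For the volume marginal we recall a classical computation \cite{MP}. Consider any solution with total volume $v_0$, written in the original variables, so that $\ell=1+t$. The transform $B_t(x)=\int(1-e^{-xv})\dd f_t$ solves $\partial_tB=-B^2$ for $x\in(0,\infty]$. Hence $B_t=B_0/(1+tB_0)$, and
\[
(1+t)B_t\Big(\frac x{1+t}\Big)\to\frac{v_0x}{1+v_0x}\qquad\text{as }t\to\infty ,
\]
where the limit is $1$ for $x=\infty$. So the rescaled marginals converge narrowly to $G=v_0^{-1}e^{-v/v_0}\dd v$. In particular every profile in the stated class has the marginal $G$, and uniqueness follows from Theorem \ref{thm:stab}(i).

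The formula for $B_t$ also shows that $M_2$ and $M_3$ stay finite if they are finite initially. In self-similar variables,
\[
\dot M_0=M_0-M_0^2,\qquad\dot M_2=-M_2+2v_0^2,\qquad\dot M_3=-2M_3+6v_0M_2 .
\]
These moments are therefore bounded, and Theorem \ref{thm:stab}(ii) applies.
\end{proof}

\appendix

\section{Rescaling of the total volume}\label{app:scale}

For $\ell>0$ define $g^\ell$ by $\int\psi\dd g^\ell=\ell^{-\gamma}\int\psi(\ell^{2/3}a,\ell v)\dd g$. Then $M_1(g^\ell)=\ell^{1-\gamma}M_1(g)$. By \eqref{eq:hom} and \eqref{eq:r}, $g$ is a profile for $(K,r)$ if and only if $g^\ell$ is a profile for $(K,\ell^{1-\gamma}r)$. Hence profiles with volume $v_0$ for the rate $\rho$ correspond to profiles with volume $1$ for the rate $\rho/v_0$, as in \cite[Appendix A]{CV1}.

\section{Admissible test functions}\label{app:test}

\begin{proof}[Proof of Lemma \ref{lem:test}]
(a) Fix $\eta_*=(a_*,v_*)$ in the support of $g$, and put $z_*=a_*+v_*$. Choose $\varphi\in C_c^1((0,\infty)^2)$ equal to $(2z_*-z)_+^2$ on $\{a\ge a_*/2,\ v\ge v_*/2\}$. For $\eta$ near $\eta_*$ and all $\eta'$ we have $|\Delta\varphi|\ge c\min(1,z')$, and so $Kv|\Delta\varphi|\ge c\,\omega(\eta')$. Absolute convergence in \eqref{eq:weak} gives $\int\omega\dd g<\infty$. Then $\int\nu\dd g<\infty$, and the second claim follows from \eqref{eq:nu}.

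(b) Put $\chi:=\zeta(a/M)\,\zeta(v/R)\,(1-\zeta(v/\delta))$, with $R\ge1$. On $S$, the function $\varphi\chi$ agrees with an element of $C_c^1((0,\infty)^2)$. Both components of $V$ are negative on $S$, so
\[
V\cdot\nabla(\varphi\chi)\ge\chi\,V\cdot\nabla\varphi-C\one_{v\le2\delta}.
\]
Next, $\Delta(\varphi\chi)=\chi(\eta)\Delta\varphi+\varphi(\eta+\eta')\Delta\chi$. Since $1-\zeta(v/\delta)$ is non-decreasing,
\[
v(\Delta\chi)_-\le Cv\,\one_{\delta\le v\le2R}\min(1,a'/M)+C\vl\,\one_{v+v'\ge R}.
\]
Multiply by $K$ and integrate. By (a) and dominated convergence, the first term tends to $0$ as $M\to\infty$, for fixed $\delta$ and $R$. The second tends to $0$ as $R\to\infty$. Also $\m\{v\le2\delta\}\to0$ as $\delta\to0$. Thus \eqref{eq:weak} for $\varphi\chi$ gives
\[
\int\chi\,vV\cdot\nabla\varphi\dd g+\iint\chi(\eta)Kv\,\Delta\varphi\dd g\dd g'\le o(1)
\]
when first $M\to\infty$, and then $R\to\infty$ and $\delta\to0$. In these limits $\chi\uparrow1$. We conclude by monotone convergence for the positive part of $\Delta\varphi$, and by dominated convergence for the rest.

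(c) Let $h\in C_c(0,\infty)$ and $\varphi(v)=\int_0^vh$. Then $Kv|\Delta\varphi|\le C\omega(\eta)\omega(\eta')$. So (b) applies to both $\|\varphi\|_\infty+\varphi$ and $\|\varphi\|_\infty-\varphi$, which proves \eqref{eq:flux} for this $h$. Both sides of \eqref{eq:flux} integrate $h$ against a Radon measure on $(0,\infty)$, so the identity extends to all Borel $h\ge0$.
\end{proof}

\end{document}
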